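\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\m}{{\rm m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hinf}{{\underline{h}}}
\newcommand{\act}{\curvearrowright}
\newcommand{\cF}{\overline{\mathcal F}}
\newcommand{\sA}{{\mathscr A}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Entropy, ultraproducts, and bounded orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kerr and Li that compare the sofic entropies of continuously or boundedly orbit equivalent actions when one of the groups is a non-locally-finite product of two infinite groups, or has a w-normal amenable subgroup that is neither locally finite nor virtually cyclic. We work in the ultraproduct of a sofic approximation sequence, where microstates for one action become microstates for the other by composition with a measure-preserving bijection. A single argument then covers both topological and measure entropy, and the hypothesis of unique ergodicity in the measure-theoretic theorems is no longer needed.
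\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Entropy counts the patterns that an action can display on a large finite model of the group. An orbit equivalence keeps the patterns but redraws the model, and it may do so differently for each pattern. Whether entropy survives depends on how much information goes into the redrawing. It can absorb everything: the free ergodic p.m.p.\ (probability-measure-preserving) actions of infinite amenable groups are all orbit equivalent \cite{OrnWei80}, and those of a given infinite locally finite group are even boundedly orbit equivalent (\cite{Ver95}; see the introduction of \cite{KerLi21}). For finitely generated amenable groups, however, Austin proved that bounded and integrable orbit equivalences preserve entropy \cite{Aus16}. Outside the virtually cyclic case his reason is geometric. It is enough to record the cocycle along a sparse connected graph, and this takes almost no information.

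Kerr and Li carried this idea over to the sofic entropy of \cite{Bow10,KerLi11}. In \cite{KerLi21} they formalized it as property SC and applied it to groups with a suitable w-normal amenable subgroup. In \cite{KerLi23} they introduced a version of the property for sofic approximations, with which they treated topological entropy and product groups. Their theorem on measure entropy for products assumes that one action is uniquely ergodic, in the sense that its $L^\infty$ algebra has only one invariant mean. This assumption lets them use the variational principle in place of control over the empirical distributions of microstates.

The purpose of this paper is to give a short proof of the four main theorems of \cite{KerLi23}, which also removes that assumption. We write $h$ for maximum and $\hinf$ for infimum sofic entropy, with a subscript in the measure case (see Section~\ref{SS-entropy}).

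\begin{theoremi}\label{T-measure}
Let $G\act (X,\mu)$ and $H\act (Y,\nu)$ be boundedly orbit equivalent free p.m.p.\ actions of countable groups.
\begin{enumerate}
\item If $G$ is a product of two infinite groups that are not both locally finite, then
\[ h_\nu(H\act Y)\ge \hinf_\mu(G\act X). \]
\item If $G$ has a w-normal amenable subgroup that is neither locally finite nor virtually cyclic, then
\[ h_\nu(H\act Y)\ge h_\mu(G\act X). \]
\end{enumerate}
\end{theoremi}

Part (i) is Theorem~A of \cite{KerLi23} without unique ergodicity. Part (ii) is the bounded case of Theorem~A of \cite{KerLi21}, which is the case used in \cite{KerLi23}; we do not treat Shannon orbit equivalence. The topological counterpart is Theorem~C of \cite{KerLi23}:

\begin{theoremi}\label{T-top}
Let $G\act X$ and $H\act Y$ be continuously orbit equivalent, topologically free actions of countable groups on compact metrizable spaces. If $G$ is as in Theorem~\ref{T-measure}{\rm(i)} then $h(H\act Y)\ge\hinf(G\act X)$, and if $G$ is as in Theorem~\ref{T-measure}{\rm(ii)} then $h(H\act Y)\ge h(G\act X)$.
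\end{theoremi}

An action is \emph{entropy regular} when its maximum and infimum entropies coincide. Applying the above inequalities in both directions gives the next statement, which contains Theorems~B and~D of \cite{KerLi23}.

\begin{theoremi}\label{T-equal}
Suppose that each of the countable sofic groups $G$ and $H$ is of one of the two kinds in Theorem~\ref{T-measure}. If the two actions in Theorem~\ref{T-measure} are entropy regular then they have the same sofic measure entropy. If the two actions in Theorem~\ref{T-top} are entropy regular then they have the same sofic topological entropy.
\end{theoremi}

The overall plan is that of \cite{KerLi23}. Through the cocycle, each microstate for the $G$-action turns a sofic approximation for $G$ into one for $H$. The pigeonhole principle yields many microstates whose cocycles agree along a sparse graph, and these are transported to a single sofic approximation for $H$. The formulas in Steps~2 and~3 of the proof of Theorem~\ref{T-linked} also come from that paper. The simplification has three sources.

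First, in the ultraproduct a transported microstate is exactly the original one composed with a measure-preserving bijection (Lemma~\ref{L-conjugacy}). This identity replaces the error estimates, and it shows that the distribution of the microstate does not change. No uniquely ergodic model or variational principle is needed.

Second, it suffices to connect one set that meets every orbit of the ultraproduct. This removes the nested parameters of property SC, as well as the passage from p.m.p.\ actions to sofic approximations. One short lemma on normal subgroups (Lemma~\ref{L-normal}) then deals with w-normality and, applied twice, with products.

Third, the price of recording the cocycle along an edge labelled $g$ is a subadditive function of $g$. This allows one construction to serve for all of the amenable groups in question, finitely generated or not.

Lemma~\ref{L-normal} and Proposition~\ref{P-product} adapt Gaboriau's arguments on cost \cite{Gab00}, as do the corresponding results of \cite{KerLi21}. Cost weighted by length and the sparse graph of Lemma~\ref{L-amenable} go back to Austin \cite{Aus16}. Ultraproducts have been used for sofic entropy in \cite{Car15} and for cost in \cite{CarGabSal21}. No result of \cite{KerLi21,KerLi23} is used in our proofs. Apart from standard measure theory, we quote only the equivalence of the usual definitions of sofic entropy and, for the amenable case, the fact that a finitely generated group which is not virtually cyclic has at least quadratic growth.

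Section~\ref{S-prelim} collects the definitions. In Section~\ref{S-SC} we define sparse connectivity and verify it for the two kinds of groups; Section~\ref{SS-amenable} is not needed for products. Section~\ref{S-linked} proves the entropy inequality, and Section~\ref{S-OE} deduces Theorems~\ref{T-measure} and~\ref{T-top} from it.

\section{Preliminaries}\label{S-prelim}

\subsection{Basic notation and terminology}

The groups $G$ and $H$ are countably infinite, as the hypotheses of the theorems force them to be. For a group $K$, let $\cF(K)$ be the set of finite symmetric subsets that contain the identity $e$. The uniform probability measure on a nonempty finite set is written $\m$.

A subgroup $K$ of $N$ is \emph{w-normal} if there is an increasing chain of subgroups $(K_\alpha)_{\alpha\le\gamma}$, with $\gamma$ a countable ordinal, such that $K_0=K$, $K_\gamma=N$, each $K_\alpha$ with $\alpha<\gamma$ is normal in $K_{\alpha+1}$, and $K_\beta=\bigcup_{\alpha<\beta}K_\alpha$ at limit ordinals $\beta$.

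\subsection{Continuous and bounded orbit equivalence}

Continuous actions of $G$ and $H$ on compact metrizable spaces are \emph{continuously orbit equivalent} if the spaces can be identified by a homeomorphism with one space $X$ so that
\begin{equation}\label{E-orbit}
gx=\kappa(g,x)x,\qquad tx=\lambda(t,x)x \qquad (g\in G,\ t\in H,\ x\in X)
\end{equation}
for some continuous maps $\kappa:G\times X\to H$ and $\lambda:H\times X\to G$. An action is \emph{topologically free} if the points with trivial stabilizer are dense. Free p.m.p.\ actions on standard probability spaces are \emph{boundedly orbit equivalent} if invariant conull sets can be identified by a measure isomorphism so that \eqref{E-orbit} holds for Borel maps $\kappa$ and $\lambda$ with all of the sets $\kappa(g,X)$ and $\lambda(t,X)$ finite.

We call continuous actions of $G$ and $H$ on the same compact metrizable space $X$ \emph{linked} if there are continuous $\kappa$ and $\lambda$ which satisfy \eqref{E-orbit} together with the identities
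\begin{gather}
\kappa(g'g,x)=\kappa(g',gx)\kappa(g,x),\qquad \lambda(t't,x)=\lambda(t',tx)\lambda(t,x),\label{E-cocycle}\\
\lambda(\kappa(g,x),x)=g,\qquad \kappa(\lambda(t,x),x)=t.\label{E-inverse}
\end{gather}
Linked actions need not be free. Lemma~\ref{L-model} will reduce both kinds of orbit equivalence to this setting.

\subsection{Sofic entropy}\label{SS-entropy}

Let $V$ be a nonempty finite set, $F\subseteq G$ a finite set, and $\delta>0$. A map $\sigma:G\to\Sym(V)$ is an \emph{$(F,\delta)$-approximation} if $\m\{\sigma_{st}\ne\sigma_s\sigma_t\}\le\delta$ for all $s,t\in F$ and $\m\{\sigma_s=\sigma_t\}\le\delta$ for all distinct $s,t\in F$. A sequence $\Sigma=\{\sigma_k:G\to\Sym(V_k)\}$ is a \emph{sofic approximation sequence} if, for each $F$ and $\delta$, all but finitely many of its terms are $(F,\delta)$-approximations.

Let $G$ act continuously on a compact metric space $(X,d)$. For maps $\varphi,\psi$ from a probability space to $X$, let $d_2(\varphi,\psi)$ be the $L^2$ norm of $v\mapsto d(\varphi(v),\psi(v))$. Fix a metric for the weak$^*$ topology on the space $\Prob(X)$ of Borel probability measures, and a nonempty closed set $M\subseteq\Prob(X)$. The set of \emph{microstates} $\Map_M(F,\delta,\sigma)$ consists of the maps $\varphi:V\to X$ such that $d_2(\varphi\sigma_g,g\varphi)\le\delta$ for all $g\in F$ and the distribution $\varphi_*\m$ is within $\delta$ of $M$. Put
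\[
h_{\Sigma,M}(G\act X)=\sup_{\eps>0}\,\inf_{F,\delta}\,\limsup_{k\to\infty}\frac1{|V_k|}\log N_\eps\big(\Map_M(F,\delta,\sigma_k)\big),
\]
where $N_\eps$ is the largest cardinality of a subset whose points are at mutual $d_2$-distance at least $\eps$.

For $M=\Prob(X)$ this is the sofic topological entropy with respect to $\Sigma$ \cite[Proposition~2.4]{KerLi13}. For $M=\{\mu\}$ with $\mu$ invariant it is the sofic measure entropy of $G\act(X,\mu)$, a measure conjugacy invariant \cite[Proposition~3.4]{KerLi13}, which agrees with the definition by finite partitions \cite[Theorem~3.1]{Ker13}. The supremum and infimum over $\Sigma$ are the \emph{maximum} and \emph{infimum} sofic entropies. Both are taken to be $-\infty$ if $G$ is not sofic.

\subsection{Ultraproducts}

Let $\omega$ be a nonprincipal ultrafilter on $\mathbb N$. A statement holds for \emph{most} $k$ if it holds on a member of $\omega$. Given nonempty finite sets $V_k$, let $\Omega$ be $\prod_kV_k$ modulo agreement for most $k$. We write $[v_k]$ for its points, and for $A_k\subseteq V_k$ we write $[A_k]$ for the set of $[v_k]$ with $v_k\in A_k$ for most $k$. The space $\Omega$ carries the Loeb probability measure, again denoted by $\m$ (see \cite{Loe75} or \cite[Section~1]{Car15}). It has the following standard properties.
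\begin{enumerate}[label={\rm(U\arabic*)}]
\item Each $[A_k]$ is measurable, with measure $\lim_\omega\m(A_k)$, and every measurable set differs from some $[A_k]$ by a null set.
\item Maps $\varphi_k:V_k\to X$ have a measurable \emph{limit} $\varphi([v_k])=\lim_\omega\varphi_k(v_k)$, and $\varphi_*\m=\lim_\omega(\varphi_k)_*\m$. Applied to pairs of maps, this gives $d_2(\varphi,\psi)=\lim_\omega d_2(\varphi_k,\psi_k)$.
\end{enumerate}
A sequence of permutations of the $V_k$ induces a measure-preserving bijection of $\Omega$, and (U1) and (U2) translate the definitions of Section~\ref{SS-entropy} as follows.
\begin{enumerate}[label={\rm(U\arabic*)},start=3]
\item Maps $\sigma_k:G\to\Sym(V_k)$ induce a free action on an invariant conull subset of $\Omega$ if and only if, for each $F$ and $\delta$, most $\sigma_k$ are $(F,\delta)$-approximations.
\item In that case, the limit $\varphi$ of maps $\varphi_k:V_k\to X$ is equivariant a.e.\ and has distribution in $M$ if and only if, for each $F$ and $\delta$, we have $\varphi_k\in\Map_M(F,\delta,\sigma_k)$ for most $k$.
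\end{enumerate}
Subsets of $\Omega$ are always assumed to be measurable, and statements about $\Omega$ are understood to hold off an invariant null set.

\section{Sparse connectivity}\label{S-SC}

\subsection{Definition and a covering lemma}

Let $\Pi=\{\pi_k:G\to\Sym(V_k)\}$ be a sofic approximation sequence and $G\act(\Omega,\m)$ the free action that it induces. A \emph{length function} is a map $\ell:G\to[0,\infty)$ with $\ell(g^{-1})=\ell(g)$ and $\ell(gg')\le\ell(g)+\ell(g')$. For finite $F\subseteq G$ we put $\ell(F)=\max_{g\in F}\ell(g)$.

A \emph{graphing} is a family $E=(E_g)_{g\in G}$ of subsets of $\Omega$. It defines an undirected graph with an edge between $v$ and $gv$ for each $v\in E_g$, and we write $v\sim v'$ when $v$ and $v'$ lie in the same component. The \emph{cost} of $E$ with respect to $\ell$ is $\sum_g\ell(g)\m(E_g)$. Unions of graphings are taken coordinatewise, and cost is countably subadditive. For a subgroup $K\le G$ and a set $W\subseteq\Omega$, we say that $E$ \emph{connects $W$ along $K$} if any two points of $W$ in the same $K$-orbit lie in the same component. The connecting paths are allowed to leave $W$.

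\begin{definition}\label{D-SC}
The sequence $\Pi$ is \emph{sparsely connected} if for every nonprincipal ultrafilter $\omega$, length function $\ell$, and $\eta>0$ there are a set $W\subseteq\Omega$ with $GW=\Omega$ and a graphing of cost less than $\eta$ that connects $W$ along $G$.
\end{definition}

This is a form of the property SC of \cite{KerLi21,KerLi23}. It passes to subsequences, since an ultraproduct of a subsequence is an ultraproduct of the whole sequence. For the rest of the section we fix $\omega$, $\ell$, and $\eta$.

\begin{lemma}\label{L-net}
For $D\subseteq\Omega$ and $F\in\cF(G)$ there is a set $D'\subseteq D$ with $\m(D')\le1/|F|$ and $D\subseteq F^2D'$. In particular, if $K\le G$ is infinite then there are sets $D'\subseteq D$ of arbitrarily small measure with $D\subseteq KD'$.
\end{lemma}

\begin{proof}
Write $D=[D_k]$. Choose $D'_k\subseteq D_k$ maximal subject to the sets $\{\pi_{k,g}v:g\in F\}$, $v\in D_k'$, being pairwise disjoint, and put $D'=[D'_k]$. The sets $Fv$ for $v\in D'$ are then pairwise disjoint. By freeness so are the sets $gD'$ for $g\in F$, and hence $\m(D')\le1/|F|$. By maximality $Fv$ meets $FD'$ for every $v\in D$, so $D\subseteq F^2D'$.
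\end{proof}

\subsection{W-normal subgroups}

\begin{lemma}\label{L-normal}
Let $K\le N\le G$ with $K$ infinite and w-normal in $N$, and suppose that $E$ connects $W$ along $K$. Then there are graphings $E'$ of arbitrarily small cost such that $E\cup E'$ connects $W$ along $N$.
\end{lemma}

\begin{proof}
For each $g\in N$ use Lemma~\ref{L-net} to choose $E'_g\subseteq W\cap g^{-1}W$ with $W\cap g^{-1}W\subseteq KE'_g$, making $\sum_{g\in N}\ell(g)\m(E'_g)$ as small as desired. Let $(K_\alpha)$ witness w-normality. We show by induction that $E\cup E'$ connects $W$ along $K_\alpha$. The initial and limit stages are immediate. Suppose that the claim holds for $\alpha$, and let $g\in K_{\alpha+1}$ and $w,gw\in W$. Choose $s\in K$ with $sw\in E'_g$. Then $sw,gsw\in W$, and
\[
w\sim sw\sim gsw=(gsg^{-1})gw\sim gw,
\]
because $s$ and $gsg^{-1}$ belong to $K_\alpha$.
\end{proof}

\subsection{Product groups}

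If $\{\pi^i_k:G_i\to\Sym(V^i_k)\}$ is a sofic approximation sequence for $i=1,2$, then the coordinatewise maps $\pi^1_k\times\pi^2_k:G_1\times G_2\to\Sym(V^1_k\times V^2_k)$ form one for $G_1\times G_2$. We call it a \emph{product sequence}.

\begin{proposition}\label{P-product}
Let $G=G_1\times G_2$, where $G_1$ is not locally finite and $G_2$ is infinite. Then every product sequence for $G$ is sparsely connected.
\end{proposition}

\begin{proof}
Take a finite set $A\subseteq G_1$ generating an infinite subgroup $K$. Lemma~\ref{L-net}, applied in the ultraproduct of the $V^2_k$, gives sets $B_k\subseteq V^2_k$ such that $W=[V^1_k\times B_k]$ satisfies $G_2W=\Omega$ and $\m(W)\sum_{a\in A}\ell(a)<\eta$. Since $W$ is $G_1$-invariant, the graphing with $E_a=W$ for $a\in A$ and no other edges connects $W$ along $K$. Its cost is less than $\eta$. By Lemma~\ref{L-normal} we can enlarge it so as to connect $W$ along $K\times G_2$, and in particular along $G_2$. As $G_2$ is normal in $G$, a second application connects $W$ along $G$. Both enlargements can be made cheaply enough to keep the cost below $\eta$.
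\end{proof}

\subsection{Amenable subgroups}\label{SS-amenable}

\begin{lemma}\label{L-growth}
Let $K\le G$ be neither locally finite nor virtually cyclic. Then every finite subset of $K$ is contained in sets $F\in\cF(K)$ for which $\ell(F)/|F|$ is arbitrarily small.
\end{lemma}

\begin{proof}
It suffices to find finite sets $F_n\subseteq K$ with $|F_n|\to\infty$ and $\ell(F_n)/|F_n|\to0$, for these limits are unaffected by adjoining a fixed finite set and inverses. If some $A\in\cF(K)$ generates a group that is not virtually cyclic, then $|A^n|\ge cn^2$ for some $c>0$ and all $n$ \cite[Corollary~3.5]{Man12}. Since $\ell(A^n)\le n\ell(A)$, we can take $F_n=A^n$.

Otherwise $K$ has an infinite virtually cyclic subgroup, and hence an element $a$ of infinite order. The index of $\langle a\rangle$ in $K$ is infinite. Take $g_1,g_2,\dots\in K$ in distinct left cosets of $\langle a\rangle$ and positive integers $r_n\ge\max_{i\le n}\ell(g_i)$. The set $F_n=\{g_ia^j:1\le i\le n,\ 1\le j\le r_n\}$ has $nr_n$ elements, and $\ell(F_n)\le r_n(1+\ell(a))$.
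\end{proof}

The random ordering in the next proof is a familiar device, known in computer science as min-wise hashing \cite{Bro97}.

\begin{lemma}\label{L-amenable}
Suppose that $F\in\cF(G)$ generates an amenable subgroup $\langle F\rangle$, and let $D\subseteq\Omega$ satisfy $\m(D)\le1/|F|$. Then some graphing of cost at most $15\ell(F)/|F|$ connects $D$ along $\langle F\rangle$.
\end{lemma}

\begin{proof}
Enlarging $D$ by means of Lemma~\ref{L-net}, we may assume instead that $\m(D)\le2/|F|$ and $F^2D=\Omega$. Put $T=F^5$. Two points of $D$ in the same $\langle F\rangle$-orbit are joined by a sequence $v_0,\dots,v_n$ with $v_{i+1}\in Fv_i$. Replacing each intermediate $v_i$ by a point of $D\cap F^2v_i$ gives a sequence in $D$ with steps in $T$. As $\ell(T)\le5\ell(F)$, it is therefore enough to find a graphing $(E_g)_{g\in T}$ with $\sum_g\m(E_g)\le3/|F|$ such that $v\sim gv$ whenever $g\in T$ and $v,gv\in D$.

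By amenability there is a finite set $Q\subseteq\langle F\rangle$ with $\sum_{g\in T}|Qg\,\triangle\,Q|<|Q|/|F|$. Order $V_k$ uniformly at random, and let $c(v)$ be the least point of $\{\pi_{k,q}v:q\in Q\}$. The fibres of $c$ have at most $|Q|$ points. Call a pair $(g,v)\in T\times V_k$ \emph{cut} if $c(\pi_{k,g}v)\ne c(v)$. For all but $o(|V_k|)$ points $v$, the map $s\mapsto\pi_{k,s}v$ is injective on $QT$ and $\pi_{k,q}\pi_{k,g}v=\pi_{k,qg}v$ for all $q\in Q$ and $g\in T$. For such $v$, the pair $(g,v)$ is cut only if the least of the points $\pi_{k,s}v$ with $s\in Qg\cup Q$ has $s\in Qg\,\triangle\,Q$. This has probability at most $|Qg\,\triangle\,Q|/|Q|$. So for all large $k$ we can fix an ordering with at most $|V_k|/|F|$ cut pairs.

Write $D=[D_k]$, and regard each $(g,v)\in T\times D_k$ with $\pi_{k,g}v\in D_k$ as an edge between $v$ and $\pi_{k,g}v$. Keep the cut edges and a maximal forest among the others. At most $|V_k|/|F|+|D_k|$ edges are kept. Each tree of the forest lies in a fibre of $c$, so the ends of any discarded edge are joined by a path of fewer than $|Q|$ kept edges. Let $E_{g,k}$ be the set of $v$ for which $(g,v)$ is kept. Paths of bounded length with labels in $T$ pass to the ultraproduct, so the sets $E_g=[E_{g,k}]$ are as required.
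\end{proof}

\begin{proposition}\label{P-amenable}
If $G$ has a w-normal amenable subgroup $K$ that is neither locally finite nor virtually cyclic, then every sofic approximation sequence for $G$ is sparsely connected.
\end{proposition}

\begin{proof}
By Lemma~\ref{L-growth} there are sets $F_1\subseteq F_2\subseteq\cdots$ in $\cF(K)$ with union $K$ such that $L=\langle F_1\rangle$ is infinite and $\sum_n15\ell(F_n)/|F_n|<\eta$. By Lemma~\ref{L-net} there is a set $W=D_1$ with $\m(W)\le1/|F_1|$ and $LW=\Omega$, and for $n\ge2$ there are sets $D_n\subseteq W\subseteq LD_n$ with $\m(D_n)\le1/|F_n|$. Let $E^n$ be the graphing given by Lemma~\ref{L-amenable} for $F_n$ and $D_n$. The union $E$ of the $E^n$ has cost less than $\eta$.

If $w,w'\in W$ lie in one $K$-orbit, then they lie in one $\langle F_n\rangle$-orbit for some $n$. The graphing $E^1$ joins them to points of $D_n\cap Lw$ and $D_n\cap Lw'$, respectively, and $E^n$ joins these two points. Thus $E$ connects $W$ along $K$, and Lemma~\ref{L-normal} completes the proof.
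\end{proof}

\section{Entropy and linked actions}\label{S-linked}

In this section $G\act X$ and $H\act X$ are linked by $\kappa$ and $\lambda$, and $M$ is a nonempty closed subset of $\Prob(X)$.

\begin{theorem}\label{T-linked}
If $\Pi$ is a sparsely connected sofic approximation sequence for $G$, then
\[
\sup_\Sigma h_{\Sigma,M}(H\act X)\ge h_{\Pi,M}(G\act X),
\]
where $\Sigma$ ranges over the sofic approximation sequences for $H$.
\end{theorem}

Let $G\act(\Omega,\m)$ be induced by $\Pi$. For an equivariant measurable map $\varphi:\Omega\to X$, put
\[
t\cdot_\varphi v=\lambda(t,\varphi(v))v\qquad(t\in H,\ v\in\Omega).
\]
By \eqref{E-orbit} we have $\varphi(t\cdot_\varphi v)=t\varphi(v)$, and then \eqref{E-cocycle} shows that $\cdot_\varphi$ is an action of $H$. By \eqref{E-inverse} and the freeness of $G\act\Omega$, the map $t\mapsto t\cdot_\varphi v$ is a bijection from $H$ onto $Gv$. So this action is free and has the same orbits as $G$.

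\begin{lemma}\label{L-conjugacy}
Suppose that $GW=\Omega$ and that $E$ connects $W$ along $G$. Let $\varphi,\psi:\Omega\to X$ be equivariant measurable maps such that
\begin{equation}\label{E-agree}
\kappa(g,\varphi(v))=\kappa(g,\psi(v))\qquad\text{for all }g\in G\text{ and }v\in E_g.
\end{equation}
Then the formula
\[
p(t\cdot_\varphi w)=t\cdot_\psi w\qquad(t\in H,\ w\in W)
\]
defines a measure-preserving bijection of $\Omega$. The map $\psi\circ p$ is $H$-equivariant for $\cdot_\varphi$, has the same distribution as $\psi$, and agrees with $\psi$ on $W$.
\end{lemma}

\begin{proof}
Say that $v$ is related to $v'$ if $v'=s\cdot_\varphi v=s\cdot_\psi v$ for some $s\in H$. This is an equivalence relation, and by \eqref{E-agree} and \eqref{E-inverse} it contains the edges of $E$. Hence any two points $w,w'\in W$ in the same orbit are related, say by $s$.

The rule $t\cdot_\varphi w\mapsto t\cdot_\psi w$ is a bijection of the orbit $Gw$. It sends $t\cdot_\varphi w'=(ts)\cdot_\varphi w$ to $(ts)\cdot_\psi w=t\cdot_\psi w'$, so it does not depend on the choice of $w$ in the orbit. As $W$ meets every orbit, $p$ is a well-defined bijection of $\Omega$. It agrees with an element of $G$ on each of countably many measurable pieces that partition $\Omega$, and therefore preserves $\m$. Finally, $p$ fixes $W$ pointwise and conjugates $\cdot_\varphi$ to $\cdot_\psi$, which gives the assertions about $\psi\circ p$.
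\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-linked}]
Let $b<h_{\Pi,M}(G\act X)$ be real and let $\eta>0$. We will construct $\Sigma$ with $h_{\Sigma,M}(H\act X)\ge b-\eta$. Take finite sets $\emptyset=F_0\subseteq F_1\subseteq\cdots$ with union $G$. After passing to a subsequence of $\Pi$, there are an $\eps>0$ and $\eps$-separated sets
\[
\Phi_k\subseteq\Map_M(F_k,1/k,\pi_k)\quad\text{with}\quad|\Phi_k|\ge e^{b|V_k|}.
\]
By compactness and \eqref{E-cocycle}, $\ell(g)=\log|\kappa(g,X)|$ is a length function. Fix $\omega$, and let $W=[W_k]$ and $E_g=[E_{g,k}]$ be given by Definition~\ref{D-SC} for $\ell$ and $\eta$.

\smallskip
\emph{Step 1: fixing the cocycle on the graphing.}
Let $n(k)$ be the largest $n\le k$ such that $\sum_{g\in F_n}\ell(g)\m(E_{g,k})\le\eta$. Since $E$ has cost less than $\eta$, we have $n(k)\to\infty$ along $\omega$. As $\theta$ ranges over $\Phi_k$, the array
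\[
\big(\kappa(g,\theta(v))\big)_{g\in F_{n(k)},\ v\in E_{g,k}}
\]
takes at most $\prod_{g\in F_{n(k)}}|\kappa(g,X)|^{|E_{g,k}|}\le e^{\eta|V_k|}$ values. It is therefore constant on some $\Psi_k\subseteq\Phi_k$ with $|\Psi_k|\ge e^{(b-\eta)|V_k|}$.

Call a sequence $(\psi_k)\in\prod_k\Psi_k$ a \emph{selection}. By (U4) the limit of a selection is equivariant and has distribution in $M$. Since each $\kappa(g,\cdot)$ is locally constant, the limits of any two selections satisfy \eqref{E-agree}.

\smallskip
\emph{Step 2: sofic approximations for $H$.}
Fix a selection $(\varphi_k)$, with limit $\varphi$. For $t\in H$ define $\sigma'_{k,t}:V_k\to V_k$ by $\sigma'_{k,t}v=\pi_{k,\lambda(t,\varphi_k(v))}v$. As $\lambda(t,\cdot)$ is locally constant, these maps induce $v\mapsto t\cdot_\varphi v$ on $\Omega$. So the set on which $\sigma'_{k,t^{-1}}\sigma'_{k,t}$ is the identity has measure tending to $1$ along $\omega$. On this set $\sigma'_{k,t}$ is injective, and we let $\sigma_{k,t}$ be a permutation of $V_k$ that agrees with it there. The maps $\sigma_k:H\to\Sym(V_k)$ induce the free action $\cdot_\varphi$.

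\smallskip
\emph{Step 3: transporting the microstates.}
Enumerate $H$. For $\theta\in\Psi_k$ and $v\in V_k$ put
\[
\tilde\theta(v)=t\,\theta(\sigma_{k,t}^{-1}v),
\]
where $t$ is the first element of $H$ with $\sigma_{k,t}^{-1}v\in W_k$, or $t=e$ if there is none. Let $(\psi_k)$ be a selection with limit $\psi$, and let $p$ be the bijection of Lemma~\ref{L-conjugacy} for $\varphi$ and $\psi$. For a.e.\ $v=[v_k]$ there is a first $t$ such that $w=t^{-1}\cdot_\varphi v$ lies in $W$, and this $t$ is the element used at $v_k$ for most $k$. Hence
\begin{equation}\label{E-limit}
\lim_\omega\tilde\psi_k(v_k)=t\psi(w)=\psi(t\cdot_\psi w)=\psi(p(v)).
\end{equation}

\smallskip
\emph{Step 4: counting.}
We make two claims.
\begin{enumerate}[label=(\alph*)]
\item Given a finite $L\subseteq H$ and $\delta>0$, for most $k$ we have $\tilde\theta\in\Map_M(L,\delta,\sigma_k)$ for all $\theta\in\Psi_k$.
\item There is an $\eps'>0$ such that for most $k$ we have $d_2(\tilde\theta,\tilde\theta')\ge\eps'$ for all distinct $\theta,\theta'\in\Psi_k$.
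\end{enumerate}
If (a) fails, take a selection $(\psi_k)$ consisting of counterexamples for most $k$. By \eqref{E-limit} and Lemma~\ref{L-conjugacy}, the limit of the $\tilde\psi_k$ is equivariant for $\cdot_\varphi$ and has distribution in $M$. This contradicts (U4).

If (b) fails, then by choosing a closest pair for each $k$ we obtain selections $(\psi_k)$ and $(\psi'_k)$ with $\psi_k\ne\psi'_k$ for most $k$ and $\lim_\omega d_2(\tilde\psi_k,\tilde\psi'_k)=0$. By \eqref{E-limit} and Lemma~\ref{L-conjugacy} their limits $\psi$ and $\psi'$ agree on $W$, and so by equivariance on $GW=\Omega$. But $d_2(\psi,\psi')=\lim_\omega d_2(\psi_k,\psi'_k)\ge\eps$, a contradiction.

Now take finite sets $L_1\subseteq L_2\subseteq\cdots$ with union $H$. By (U3), (a), and (b) there are $k_1<k_2<\cdots$ such that $\sigma_{k_n}$ is an $(L_n,1/n)$-approximation and
\[
N_{\eps'}\big(\Map_M(L_n,1/n,\sigma_{k_n})\big)\ge|\Psi_{k_n}|\ge e^{(b-\eta)|V_{k_n}|}.
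\]
Then $\Sigma=\{\sigma_{k_n}\}$ is a sofic approximation sequence with $h_{\Sigma,M}(H\act X)\ge b-\eta$.
\end{proof}

\section{Entropy and orbit equivalence}\label{S-OE}

It remains to put the actions of Theorems~\ref{T-measure} and~\ref{T-top} into linked form, which is routine.

\begin{lemma}\label{L-model}
Continuously orbit equivalent, topologically free actions are conjugate to a pair of linked actions. Boundedly orbit equivalent free p.m.p.\ actions are measure conjugate to a pair of linked actions equipped with a common invariant Borel probability measure.
\end{lemma}

\begin{proof}
In both cases identify the two spaces so that \eqref{E-orbit} holds. Each identity in \eqref{E-cocycle} and \eqref{E-inverse} then holds at every point whose stabilizer in the relevant group is trivial. In the topological case these points are dense, so the identities hold everywhere by continuity.

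In the measure case we discard an invariant null set so that both actions are free everywhere. Choose a countable family $\sA$ of Borel subsets of $X$ that separates points, is invariant under $G$ and $H$, and contains the level sets of all of the maps $\kappa(g,\cdot)$ and $\lambda(t,\cdot)$. Both groups act on $\{0,1\}^\sA$ by permuting coordinates, and $x\mapsto(1_A(x))_{A\in\sA}$ is equivariant for both. Being an injective Borel map, it is a Borel isomorphism onto its image \cite[Corollary~15.2]{Kec95}. Give the closure $Z$ of the image the push-forward measure. By boundedness, each $\kappa(g,\cdot)$ and $\lambda(t,\cdot)$ is a function of finitely many coordinates, and so extends continuously to $Z$. The identities \eqref{E-orbit}--\eqref{E-inverse} extend to $Z$ by density.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T-measure} and~\ref{T-top}]
We may assume that $G$ is sofic, since otherwise the right-hand sides are $-\infty$. By Lemma~\ref{L-model} we may assume that the actions are linked and, in Theorem~\ref{T-measure}, that $\mu=\nu$. Take $M=\{\mu\}$ for Theorem~\ref{T-measure} and $M=\Prob(X)$ for Theorem~\ref{T-top}. By Theorem~\ref{T-linked}, the maximum entropy of the $H$-action is at least $h_{\Pi,M}(G\act X)$ for every sparsely connected $\Pi$.

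If $G$ is a product as in Theorem~\ref{T-measure}(i), then its factors are sofic, and Proposition~\ref{P-product} provides one such $\Pi$. This gives the lower bound by the infimum entropy. If $G$ is as in Theorem~\ref{T-measure}(ii), then every $\Pi$ is sparsely connected by Proposition~\ref{P-amenable}. This gives the lower bound by the maximum entropy.
\end{proof}

\end{document}
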